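\documentclass[a4paper,11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Int}{int}

\title{A short proof of the Boxall--Hieronymi criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Boxall and Hieronymi characterised, in terms of density of types, the expansions of a topological structure which define no new open sets. We give a simpler proof of their theorem. It uses neither transfinite recursion nor automorphisms, and it gives a formula for each open set in the language of the original structure. The same formula removes a hypothesis from two of their other results.
\end{abstract}

\section{Introduction}

Let $M$ be a many-sorted structure which is topological in the sense of Pillay \cite{P}. This means that each sort comes with a formula $\varphi(x,\bar y)$, without parameters, whose instances form a basis for a topology on that sort. Finite products of sorts carry the product topology. Let $M^*$ be an expansion of $M$ with the same sorts, and let $C$ be a set of parameters. We are concerned with the property that every open set definable over $C$ in $M^*$ is already definable over $C$ in $M$.

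Interest in this property comes from the work on open cores by Miller and Speissegger \cite{MS} and by Dolich, Miller and Steinhorn \cite{DMS}. Boxall and Hieronymi characterised it in Theorem 2.2 of \cite{BH}. Their theorem and its corollaries have since been applied to expansions of the real field by complex subgroups \cite{C}, to generic derivations \cite{FK,FKM} and to raising to powers on the unit circle \cite{Z}. These papers quote the criterion, and we know of no proof in full generality other than the original one.

Unless we say otherwise, $M^*$ is $\kappa$-saturated, where $\kappa$ exceeds the number of formulas over $C$ in the language of $M^*$. A family is \emph{small} if it has fewer than $\kappa$ members. By ``saturation'' we mean the fact that a small family of sets definable in $M^*$ has non-empty intersection if all its finite subfamilies do. Equivalently, any cover of a definable set by a small family of definable sets has a finite subcover. The strong homogeneity assumed in \cite{BH} will not be needed.

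We write $S$ for a finite tuple of sorts and $M_S$ for the corresponding product. The letters $a$ and $b$ stand for finite tuples. Taking the conjunction of the formulas $\varphi$ for the sorts in $S$, in separate variables, gives a basis $\{B_b:b\in M_{S'}\}$ for $M_S$, where $S'$ is the tuple of sorts of the parameters. As this basis is uniformly definable, closure and interior preserve definability over $C$, both in $M$ and in $M^*$. The following is the hypothesis of the theorem in \cite{BH}.

\medskip
\noindent Assumption (I): whenever $U\subseteq M_S$ is open and $a\in U$, the set $\{b\in M_{S'}:a\in B_b\subseteq U\}$ has an interior point.
\medskip

In Section 2 we prove the criterion, which is Theorem \ref{main}. The proof in \cite{BH} has two substantial steps, and we replace both. The first is a density lemma, proved there by a transfinite recursion which omits complete types one at a time from a shrinking chain of open sets. We instead intersect the dense open sets definable over $C$ and check that every point of the intersection has the required property (Lemma \ref{dense}). The second step shows that an open set is invariant under the automorphisms of $M$ over $C$, and then appeals to a general passage from invariance to definability. We instead recover the open set by a fixed formula from any approximation to the set of parameters of its basic open subsets (Lemma \ref{recover}).

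Several ingredients are borrowed. The idea of using assumption (I) to move to the space of parameters is from the proofs of Theorems 2.2 and 2.3 of \cite{BH}, and our proof of (3)$\Rightarrow$(2) is essentially the one given there. Lemma \ref{sat} is standard; compare Section 2 of \cite{AB} for the o-minimal case. Discarding the boundaries of closed sets, as we do in Lemma \ref{dense}, is a familiar device in Baire category arguments. No result from these sources is assumed.

Theorem 2.3 and Corollary 3.2 of \cite{BH} have an additional hypothesis, called assumption (II), that all the sets $\{b:a\in B_b\}$ are open. Lemma \ref{recover} shows that it can be dropped. We do this in Theorem \ref{regular} and in Section 3, where we derive the two forms of the criterion which \cite{BH} applies to examples.

\section{General results}

For $a\in M_S$, let $p(a)$ be the family of subsets of $M_S$ which contain $a$ and are definable over $C$ in $M$. Define $p^*(a)$ in the same way using $M^*$. Both families are small and closed under finite intersections. The sets
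\[
[a]=\bigcap p(a)\qquad\text{and}\qquad [a]^*=\bigcap p^*(a)
\]
are the sets of realisations of $tp_M(a/C)$ and $tp_{M^*}(a/C)$ respectively. Following \cite{BH}, put
\begin{align*}
A_S&=\{a\in M_S: [a]\subseteq W\subseteq\cl[a]\text{ for some open }W\},\\
A'_S&=\{a\in A_S:[a]\subseteq\cl([a]^*)\}.
\end{align*}
In words, $a\in A_S$ if $[a]$ is a dense subset of an open set, and $a\in A'_S$ if moreover $[a]^*$ is dense in $[a]$.

\begin{lem}\label{sat}
Let $\mathcal F$ be a small non-empty family of subsets of $M_S$, each definable in $M^*$.

(a) If the members of $\mathcal F$ are open, then so is $\bigcap\mathcal F$.

(b) If $\mathcal F$ is closed under finite intersections, then $\bigcap_{X\in\mathcal F}\cl X=\cl\bigcap\mathcal F$.
\end{lem}

\begin{proof}
(a) Let $a\in\bigcap\mathcal F$. Any finitely many of the sets $\{b:a\in B_b\subseteq X\}$, for $X\in\mathcal F$, have a common point. By saturation they all do.

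(b) Let $a$ belong to the left side and let $a\in B_b$. Any finitely many of the sets $B_b\cap X$, for $X\in\mathcal F$, have a common point. By saturation $B_b$ meets $\bigcap\mathcal F$. The other inclusion is trivial.
\end{proof}

\begin{lem}\label{dense}
$A_S$ is dense in $M_S$.
\end{lem}

\begin{proof}
The dense open subsets of $M_S$ definable over $C$ in $M$ form a small family closed under finite intersections. Their intersection $G$ is dense, by Lemma \ref{sat}(b). We show that each $a\in G$ belongs to $A_S$, as witnessed by
\[
W=\bigcap_{X\in p(a)}\Int\cl X.
\]
By Lemma \ref{sat}, $W$ is open and $W\subseteq\cl[a]$. For $X\in p(a)$, the set $(\Int\cl X)\cup(M_S\setminus\cl X)$ is dense, open and definable over $C$ in $M$, so it contains $a$. As $a\in X$, this gives $\Int\cl X\in p(a)$. Hence $[a]\subseteq W$.
\end{proof}

For $a\in M_S$ and $Z\subseteq M_{S'}$, put
\[
N_a=\Int\{b:a\in B_b\}\qquad\text{and}\qquad Z^\sharp=\{a\in M_S:N_a\cap Z\neq\emptyset\}.
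\]
The operation $Z\mapsto Z^\sharp$ commutes with unions and preserves definability over $C$ in $M$. The next lemma is purely topological.

\begin{lem}\label{recover}
Suppose assumption (I) holds. Let $U\subseteq M_S$ be open and let $Y=\{b:B_b\subseteq U\}$. If $D$ is dense in $M_{S'}$ and $D\cap\Int Y\subseteq Z\subseteq\cl Y$, then $U=Z^\sharp$.
\end{lem}

\begin{proof}
If $a\in U$, then the open set $N_a\cap\Int Y$ is non-empty by assumption (I). So it meets $D$, and therefore $N_a$ meets $Z$. Conversely, if the open set $N_a$ meets $Z\subseteq\cl Y$, then it contains some $b\in Y$, and $a\in B_b\subseteq U$.
\end{proof}

\begin{thm}[Boxall and Hieronymi]\label{main}
Under assumption (I), these conditions are equivalent:

(1) $A'_S$ is dense in $M_S$ for every $S$,

(2) $A'_S=A_S$ for every $S$,

(3) all open sets definable over $C$ in $M^*$ are definable over $C$ in $M$.
\end{thm}

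\begin{proof}
(1)$\Rightarrow$(3). Let $U\subseteq M_S$ be open and definable over $C$ in $M^*$. Then $Y=\{b:B_b\subseteq U\}$ is definable over $C$ in $M^*$. Let $\mathcal Z$ be the family of subsets of $\cl Y$ which are definable over $C$ in $M$. If $b\in A'_{S'}\cap Y$, then $[b]\subseteq\cl([b]^*)\subseteq\cl Y$, so by saturation some member of $p(b)$ is contained in $\cl Y$. Thus $A'_{S'}\cap Y\subseteq\bigcup\mathcal Z\subseteq\cl Y$, and Lemma \ref{recover} gives
\[
U=\bigcup_{Z\in\mathcal Z}Z^\sharp.
\]
By saturation, finitely many of the sets $Z^\sharp$ cover $U$. Each of them is definable over $C$ in $M$, and hence so is $U$.

(3)$\Rightarrow$(2). Let $a\in M_S$ and $X\in p^*(a)$. Applying (3) to the complement of $\cl X$ shows that $\cl X\in p(a)$. Therefore $[a]\subseteq\bigcap_{X\in p^*(a)}\cl X=\cl([a]^*)$, by Lemma \ref{sat}(b).

(2)$\Rightarrow$(1). This is Lemma \ref{dense}.
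\end{proof}

An open set is \emph{regular} if it is the interior of its closure. The following is Theorem 2.3 of \cite{BH} without assumption (II). It does not use saturation.

\begin{thm}\label{regular}
Suppose assumption (I) holds. If all regular open sets definable over $C$ in $M^*$ are definable over $C$ in $M$, then so are all open sets definable over $C$ in $M^*$.
\end{thm}

\begin{proof}
Let $U\subseteq M_S$ be open and definable over $C$ in $M^*$, and let $Y=\{b:B_b\subseteq U\}$. The set $Z=\Int\cl Y$ is regular open and definable over $C$ in $M^*$, hence in $M$. Lemma \ref{recover}, with $D=M_{S'}$, gives $U=Z^\sharp$.
\end{proof}

\section{Criteria for expansions which resemble dense pairs}

In applications one usually has a dense set of tuples on which $M^*$ adds nothing to $M$. This can be expressed using types or using definable sets. The version for types is Corollary 3.1 of \cite{BH}.

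\begin{cor}\label{types}
Suppose assumption (I) holds and, for each $S$, there is a dense set $D_S\subseteq M_S$ such that every $a\in D_S$ satisfies:

(1) each open set which meets $[a]$ also meets $[a]\cap D_S$,

(2) $[a]\cap D_S\subseteq[a]^*$.

Then all open sets definable over $C$ in $M^*$ are definable over $C$ in $M$.
\end{cor}

\begin{proof}
For $a\in D_S$ we have $[a]\subseteq\cl([a]\cap D_S)\subseteq\cl([a]^*)$. This inclusion and density are the only properties of the sets $A'_S$ used to prove (1)$\Rightarrow$(3) in Theorem \ref{main}. So that proof applies with $D_S$ in place of $A'_S$.
\end{proof}

The version for definable sets is Corollary 3.2 of \cite{BH}. We prove it without assumption (II) and without saturation.

\begin{cor}\label{sets}
Suppose assumption (I) holds and, for each $S$, there is a dense set $D_S\subseteq M_S$ such that:

(1) each subset of $M_S$ which is definable over $C$ in $M$ and has empty interior is nowhere dense,

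(2) each subset of $M_S$ definable over $C$ in $M^*$ agrees on $D_S$ with a set definable over $C$ in $M$.

Then all open sets definable over $C$ in $M^*$ are definable over $C$ in $M$.
\end{cor}

\begin{proof}
Let $U\subseteq M_S$ be open and definable over $C$ in $M^*$, and let $Y=\{b:B_b\subseteq U\}$. By (2), choose $X\subseteq M_{S'}$ definable over $C$ in $M$ with $X\cap D_{S'}=Y\cap D_{S'}$. The set $X\setminus\Int X$ has empty interior, so it is nowhere dense by (1). Removing it from $D_{S'}$ leaves a dense set $D$, and
\[
D\cap Y\subseteq\Int X\subseteq\cl(D_{S'}\cap\Int X)\subseteq\cl Y.
\]
By Lemma \ref{recover}, $U=(\Int X)^\sharp$, which is definable over $C$ in $M$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AB} A.~Achille and A.~Berarducci. A Vietoris--Smale mapping theorem for the homotopy of hyperdefinable sets. arXiv:1706.02094.

\bibitem{BH} G.~Boxall and P.~Hieronymi. Expansions which introduce no new open sets. \emph{J. Symbolic Logic}, 77(1):111--121, 2012. Our references are to the version arXiv:1002.3762.

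\bibitem{C} E.~Caulfield. On expansions of the real field by complex subgroups. arXiv:1602.01142.

\bibitem{DMS} A.~Dolich, C.~Miller and C.~Steinhorn. Structures having o-minimal open core. \emph{Trans. Amer. Math. Soc.}, 362(3):1371--1411, 2010.

\bibitem{FK} A.~Fornasiero and E.~Kaplan. Generic derivations on o-minimal structures. arXiv:1905.07298.

\bibitem{FKM} A.~Fornasiero, E.~Kaplan and A.~Matthews. Geometric fields, ranks, and generic derivations. arXiv:2605.22725.

\bibitem{MS} C.~Miller and P.~Speissegger. Expansions of the real line by open sets: o-minimality and open cores. \emph{Fund. Math.}, 162(3):193--208, 1999.

\bibitem{P} A.~Pillay. First order topological structures and theories. \emph{J. Symbolic Logic}, 52(3):763--778, 1987.

\bibitem{Z} Y.~Zhang. Raising to powers on the unit circle. arXiv:2608.08655.

\end{thebibliography}

\end{document}
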